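# A short proof of the Hu–Kim–Moree–Sha theorem on Genocchi-irregular primes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hu, Kim, Moree and Sha gave an explicit lower bound for the number of Genocchi-irregular primes in each reduced residue class. We prove their theorem, and the asymptotic formula that accompanies it, without Kummer theory, Galois groups or Lenstra's theorem. The key observation is that for odd $k$ the congruence $X^k\equiv2 \pmod p$ has exactly one solution when $p\equiv-1\pmod k$. The prime ideal theorem then forces the average number of solutions to be one in every reduced residue class.

## 1. Introduction

The letters $p,q$ denote primes. The Genocchi numbers are the integers $G_n=2(1-2^n)B_n$, where $B_n$ is the $n$th Bernoulli number. An odd prime $p$ is *G-irregular* if it divides one of $G_2,G_4,\dots,G_{p-3}$.

Fix coprime positive integers $a,d$. Among the odd primes $p\le x$ with $p\equiv a\pmod d$, let $\mathcal P_G(x)$ count the G-irregular ones, and let $\mathcal Q(x)$ count those with $\operatorname{ord}_p(4)=(p-1)/2$. Put $\delta=cRA$, where
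$$
A=\prod_q\Big(1-\frac1{q(q-1)}\Big),\qquad
R=2\prod_{q\mid(a-1,d)}\Big(1-\frac1q\Big)\prod_{q\mid d}\Big(1+\frac1{q^2-q-1}\Big),
$$
and $c$ is the relative density of the primes $p\not\equiv1\pmod 8$ in the class $a\bmod d$. Explicitly,
$$
c=\begin{cases}
3/4&\text{if }4\nmid d,\\
1/2&\text{if }4\mid d,\ 8\nmid d,\ a\equiv1\pmod4,\\
0&\text{if }8\mid d,\ a\equiv1\pmod8,\\
1&\text{otherwise.}
\end{cases}
$$

**Theorem.**

**(a)** *For every $\epsilon>0$ and all sufficiently large $x$,*
$$
\mathcal P_G(x)>\frac{1-\delta-\epsilon}{\varphi(d)}\,\frac{x}{\log x}
\qquad\text{and}\qquad
\mathcal Q(x)<\frac{\delta+\epsilon}{\varphi(d)}\,\frac{x}{\log x}.
$$

**(b)** *Under GRH, for all $x$ sufficiently large in terms of $d$,*
$$
\mathcal P_G(x)>\frac{1-\delta}{\varphi(d)}\,\frac{x}{\log x}.
$$

**(c)** *Under GRH,*
$$
\mathcal Q(x)=\frac{\delta}{\varphi(d)}\,\frac{x}{\log x}+O_d\Big(\frac{x\log\log x}{\log^2x}\Big).
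$$

The bounds for $\mathcal P_G$ are the main theorem of Hu, Kim, Moree and Sha [HKMS, Theorem 1.13]. Part (b) is slightly stronger than their statement, which has an error term $O_d(x\log\log x/\log^2x)$. The assertions about $\mathcal Q$ are their Proposition 1.12. The case $a=d=1$, where $\delta=3A/2$, gives their Theorem 1.10.

### Previous proofs

The proof in [HKMS] starts from Lenstra's generalization [Le] of Hooley's work [Ho] on Artin's conjecture. This expresses the density as an infinite sum involving degrees and intersections of Kummer and cyclotomic fields. The primes are then separated modulo 8. The classes 3 and 5 are covered by Moree's evaluation of that sum [Mo]. The class 7 needs a further computation using four lemmas of [Mo]. Moree and Sgobba [MSg] also use Lenstra's results to treat the analogous problem with an odd prime in place of 2.

The most conceptual known way to evaluate such densities is the character sum method of Lenstra, Moree and Stevenhagen [LMS]. It determines the Galois group of an infinite radical extension, using Kummer theory and Schinzel's theorem on abelian binomials. For the base 2 this group is a direct product of local factors [LMS, Remark 2.12]. Passing from the group to primes still requires the Chebotarev–Hooley–Lenstra argument.

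Moree and Sha [MSh] give a short proof, by Chebotarev's theorem, of a weaker result. In it $1-\delta$ is replaced by $1/(q(q-1))$, where $q$ is the least prime not dividing $2d$.

### What is new

1. **The field theory is replaced by a comparison with the class $-1$.** We count roots of $X^k-2$ modulo $p$. Any dependence on the residue class of $p$ would show up in the class $-1$, where the count is trivial (Lemma 2). No degree of a compositum, intersection of fields or Galois action is computed. The only irreducibility statement used is Eisenstein's criterion over $\mathbb Q$.

2. **There is no case analysis and no infinite Möbius sum to evaluate.** We sieve the index of $\langle4\rangle$ in the group of squares modulo $p$. The prime 2 then imposes only the condition $p\not\equiv1\pmod8$, and the Euler product for $\delta$ comes from the Chinese remainder theorem.

3. **Both bounds for $\mathcal P_G$ follow from one finite inclusion–exclusion.** Hooley's treatment of large primes is needed only for (c), and is given there in full.

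Averaging the number of roots of a polynomial modulo primes is an idea of Kronecker. The sieve framework and the argument of §6 are Hooley's. Lemma 1(i) and one direction of Lemma 1(ii) appear in [HKMS] and are reproved here. The statement of Lemma 2 also follows from Chebotarev's theorem and known Kummer degrees, but I have not seen the proof given here elsewhere.

## 2. Classical results used

**Prime ideal theorem.** *Let $K$ be a number field of degree $n$ and discriminant $D$, and let $\chi$ be a Dirichlet character modulo $m$. Put $e(\chi)=1$ if $\chi(N\mathfrak a)=1$ for every ideal $\mathfrak a\subseteq\mathcal O_K$ prime to $m$, and $e(\chi)=0$ otherwise. Then*
$$
\sum_{N\mathfrak p\le x}\chi(N\mathfrak p)=e(\chi)\operatorname{Li}(x)+E, \tag{1}
$$
*where $E=o(x/\log x)$ for fixed $K$ and $\chi$. Under GRH,*
$$
E\ll \sqrt x\,\big(\log|D|+n\log(mx)\big)\qquad(x\ge2),
$$
*with an absolute implied constant.*

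This is Landau's theorem [La] for the ray class character $\chi\circ N$, which is principal exactly when $e(\chi)=1$. The conditional bound is [IK, Theorem 5.15] applied to Hecke $L$-functions. That theorem uses von Mangoldt weights and the associated primitive character, whose conductor $\mathfrak f$ has $N\mathfrak f\le m^n$. It gives the error $O(\sqrt x\log x\cdot\log(|D|\,N\mathfrak f\,x^n))$. Discarding higher prime powers and the primes dividing $m$, and summing by parts, gives the form above. For $K=\mathbb Q$, (1) is the prime number theorem for arithmetic progressions.

We use (1) only for $K=\mathbb Q(2^{1/k})$ with $k$ odd. The $L$-functions involved are factors of the Dedekind zeta functions of the fields $\mathbb Q(\zeta_m,2^{1/k})$. So GRH for Dedekind zeta functions, as assumed in [HKMS], suffices.

We also use the following textbook facts.

- *Von Staudt–Clausen:* $p$ divides the denominator of $B_{2j}$ only if $p-1\mid 2j$.
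- *Dedekind:* if $f\in\mathbb Z[X]$ is monic and irreducible and $p\nmid\operatorname{disc}f$, then the number of prime ideals of norm $p$ in $\mathbb Q[X]/(f)$ equals the number of roots of $f$ modulo $p$.
- *Chebyshev:* $\pi(y)\ll y/\log y$.

## 3. The index

For an odd prime $p$, define the positive integer
$$
i(p)=\frac{p-1}{2\operatorname{ord}_p(4)}.
$$
The order condition defining $\mathcal Q$ is $i(p)=1$. Let $\rho_k(p)$ be the number of solutions of $X^k\equiv2\pmod p$.

**Lemma 1.** *Let $p$ be an odd prime.*

(i) *If $i(p)>1$, then $p$ is G-irregular.*

(ii) *$i(p)$ is even if and only if $p\equiv1\pmod8$.*

(iii) *For odd $k$, the indicator function of the condition $k\mid i(p)$ equals $\rho_k(p)/k$ if $p\equiv1\pmod k$, and $0$ otherwise.*

*Proof.* If $i(p)>1$, then $j=\operatorname{ord}_p(4)$ satisfies $2\le 2j\le p-3$. So $p$ does not divide the denominator of $B_{2j}$, and hence $p$ divides $G_{2j}=2(1-4^j)B_{2j}$. This proves (i).

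For any $k\ge1$, we have $k\mid i(p)$ if and only if $2k\mid p-1$ and $4^{(p-1)/(2k)}=2^{(p-1)/k}\equiv1\pmod p$. By Euler's criterion,
$$
k\mid i(p)\iff p\equiv1\ (\mathrm{mod}\ 2k)\ \text{ and 2 is a $k$th power modulo }p.
$$
Taking $k=2$ gives (ii), since 2 is a square modulo $p$ exactly when $p\equiv\pm1\pmod 8$. For odd $k$, the congruence is equivalent to $p\equiv1\pmod k$. When it holds, $\rho_k(p)$ is $k$ or $0$ according as 2 is or is not a $k$th power. This proves (iii). ∎

## 4. One root on average in every residue class

**Lemma 2.** *Let $k\ge1$ be odd, let $2k\mid m$, and let $(b,m)=1$. Then*
$$
\sum_{\substack{p\le x\\ p\equiv b\ (m)}}\rho_k(p)=\frac{\operatorname{Li}(x)}{\varphi(m)}+E,
$$
*where $E=o(x/\log x)$ for fixed $k$ and $m$. Under GRH, $E\ll k\sqrt x\log(mx)$ for $x\ge2$, with an absolute implied constant.*

*Proof.* The polynomial $X^k-2$ is irreducible by Eisenstein's criterion and has discriminant $\pm2^{k-1}k^k$. So $K=\mathbb Q(2^{1/k})$ has degree $k$ and $|D|\le m^k$. For $p\nmid m$, it has exactly $\rho_k(p)$ prime ideals of norm $p$. It has at most $k\sqrt x$ prime ideals whose norm is at most $x$ and is not prime.

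Let $T$ be the set of characters $\chi$ modulo $m$ with $e(\chi)=1$. Multiply (1) by $\overline\chi(b)$ and average over all $\chi$ modulo $m$. This gives
$$
\sum_{\substack{p\le x\\ p\equiv b\ (m)}}\rho_k(p)=\frac{\operatorname{Li}(x)}{\varphi(m)}\sum_{\chi\in T}\overline\chi(b)+E, \tag{2}
$$
with $E$ as in the statement. The principal character lies in $T$, so it remains to show that $|T|=1$.

Take $b=-1$ in (2). The ideal $(m-1)\mathcal O_K$ has norm $(m-1)^k\equiv-1\pmod m$, so $\chi(-1)=1$ for every $\chi\in T$. The right side of (2) is therefore asymptotic to $|T|\operatorname{Li}(x)/\varphi(m)$.

If $p\equiv-1\pmod m$, then $(k,p-1)=(k,2)=1$. Thus $X\mapsto X^k$ permutes $\mathbb F_p$, and $\rho_k(p)=1$. The left side of (2) therefore counts the primes $p\le x$ with $p\equiv-1\pmod m$, and is asymptotic to $\operatorname{Li}(x)/\varphi(m)$. Hence $|T|=1$. ∎

## 5. Proof of (a) and (b)

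From now on, implied constants may depend on $d$. Let $S$ be the set of odd primes with $p\equiv a\pmod d$ and $p\not\equiv1\pmod8$. For odd squarefree $k$, put
$$
N_k(x)=\#\{p\le x:\ p\in S,\ k\mid i(p)\}
=\frac1k\sum_{\substack{p\le x,\ p\in S\\ p\equiv1\ (k)}}\rho_k(p),
$$
where the second equality is Lemma 1(iii).

The last sum runs over the primes in at most three reduced classes modulo $m=\operatorname{lcm}(8,d,k)$. By the Chinese remainder theorem, these make up a proportion $\frac{c}{\varphi(d)}\prod_{q\mid k}w_q$ of all reduced classes modulo $m$, where
$$
w_q=\begin{cases}
1/(q-1)&\text{if }q\nmid d,\\
1&\text{if }q\mid(a-1,d),\\
0&\text{otherwise.}
\end{cases}
$$
Lemma 2 therefore gives
$$
N_k(x)=\frac{c\operatorname{Li}(x)}{\varphi(d)}\prod_{q\mid k}\frac{w_q}{q}+E_k(x), \tag{3}
$$
where $E_k(x)=o(x/\log x)$ for fixed $k$. Under GRH, $E_k(x)\ll\sqrt x\log(kx)$ uniformly in $k$.

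**The constant.** Since $1+\frac1{q^2-q-1}$ is the reciprocal of $1-\frac1{q(q-1)}$, we have $RA=2\prod_q(1-w_q/q)$. Also $w_2=1$, because $a$ is odd when $d$ is even. Hence
$$
\delta=c\prod_{q>2}\Big(1-\frac{w_q}q\Big),
$$
and in particular $\delta<1$. Let $\delta_y$ be the same expression with the product restricted to $2<q\le y$. For $y\ge\max(d,3)$, Chebyshev's bound gives
$$
0\le\delta_y-\delta\le\sum_{q>y}\frac1{q(q-1)}\ll\frac1{y\log y}. \tag{4}
$$

**The sieve.** Let $P$ be the product of the odd primes $q\le y$. Let $\mathcal Q_y(x)$ count the primes $p\le x$ in $S$ with $(i(p),P)=1$. By Lemma 1(ii), inclusion–exclusion and (3),
$$
\mathcal Q(x)\le\mathcal Q_y(x)=\sum_{k\mid P}\mu(k)N_k(x)
=\frac{\delta_y}{\varphi(d)}\operatorname{Li}(x)+\sum_{k\mid P}\mu(k)E_k(x). \tag{5}
$$
Write $\pi(x;d,a)$ for the number of primes $p\le x$ with $p\equiv a\pmod d$. By Lemma 1(i), allowing for the prime 2,
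$$
\mathcal P_G(x)\ge\pi(x;d,a)-1-\mathcal Q(x). \tag{6}
$$

*Proof of (a).* Fix $y$ with $\delta_y<\delta+\epsilon/2$. The last sum in (5) has a fixed number of terms, so it is $o(x/\log x)$. Both assertions now follow from (5), (6) and $\pi(x;d,a)\sim x/(\varphi(d)\log x)$. ∎

*Proof of (b).* Assume GRH and take $y=\log x$. By Chebyshev's bound, $P\le y^{\pi(y)}=x^{O(1)}$, and $P$ has at most $2^{\pi(y)}=x^{o(1)}$ divisors. So the last sum in (5) is $O(x^{1/2+o(1)})$. With (4) this gives
$$
\mathcal Q_y(x)=\frac{\delta}{\varphi(d)}\operatorname{Li}(x)+o\Big(\frac{x}{\log^2x}\Big). \tag{7}
$$
Since $\pi(x;d,a)=\operatorname{Li}(x)/\varphi(d)+O(\sqrt x\log x)$, it follows from (5)–(7) that
$$
\mathcal P_G(x)\ge\frac{1-\delta}{\varphi(d)}\operatorname{Li}(x)-o\Big(\frac x{\log^2x}\Big).
$$
This proves (b), because $\delta<1$ and $\operatorname{Li}(x)-x/\log x\sim x/\log^2x$. ∎

## 6. Proof of (c)

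Assume GRH and keep $y=\log x$. By (7), it suffices to show that
$$
\mathcal Q_y(x)-\mathcal Q(x)\ll \frac{x\log\log x}{\log^2x}.
$$
If $p$ is counted by this difference, then $i(p)$ is odd, greater than 1 and prime to $P$. So $i(p)$ has a prime factor $q>y$. Following Hooley, put $u=\sqrt x/\log^3x$ and $v=\sqrt x\log x$, and distinguish three ranges.

*The range $y<q\le u$.* By (3), the number of such $p$ is at most
$$
\sum_{y<q\le u}N_q(x)\ll\frac{x}{\log x}\sum_{q>y}\frac1{q^2}+u\sqrt x\log x\ll\frac x{\log^2x}.
$$

*The range $u<q\le v$.* Here we use only that $p\equiv1\pmod q$. The Brun–Titchmarsh inequality states that $\pi(x;q,1)\le 2x/((q-1)\log(x/q))$ for $x>q$. Mertens' theorem states that $\sum_{q\le t}1/q=\log\log t+M+O(1/\log t)$ for a constant $M$. So the number of such $p$ is
$$
\ll\frac{x}{\log x}\sum_{u<q\le v}\frac1q\ll\frac{x\log\log x}{\log^2x}.
$$

*The range $q>v$.* Here $\operatorname{ord}_p(4)<x/v$, so $p$ divides $4^j-1$ for some $1\le j<x/v$. Since $4^j-1$ has fewer than $2j$ prime factors, the number of such $p$ is $\ll(x/v)^2=x/\log^2x$.

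Adding the three bounds proves (c). ∎
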